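# STABILITY OF THE LIMIT GAIN IN HIGH-GAIN ADAPTIVE CONTROL

Claude

*Autonomous unpublished manuscript*

The adaptive controller $u=-ky$, $\dot k=|y|^2$ can drive the state of a linear plant to zero while its gain converges to a value that does not stabilize the plant. We settle the question of whether this behavior is confined to exceptional initial states. For every single-input, single-output plant that some constant gain stabilizes, these initial states form a set of measure zero. The same holds for multivariable plants whose root locus has no singular point on the imaginary axis, and hence for almost all plants. It fails in general: we give a minimum-phase plant with three states, two inputs and a positive definite high-frequency gain for which an open set of initial states leads to an unstable limit system.

*Key words and phrases.* Adaptive stabilization, limit gain, multiple time scales.

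## 1. Introduction

High-gain adaptive controllers [Willems and Byrnes (1984)] stabilize an unknown plant without identifying it, by moving a single parameter for as long as the output is nonzero. They are the prototype of a large family of universal controllers [Nussbaum (1983), Byrnes and Willems (1984), Mårtensson (1985) and Ilchmann (1993)].

The plant is a finite-dimensional real linear system
$$\dot x=Ax+Bu,\qquad y=Cx,\qquad x\in\mathbf R^n,$$
and the basic controller is
$$u=-ky,\qquad \dot k=|y|^2. \tag{1.1}$$
Call a square plant a *high-gain plant* if it is minimum phase and the eigenvalues of $CB$ have positive real parts. For such a plant, all large constant gains are stabilizing. Moreover, under (1.1), $x(t)$ tends to zero and $k(t)$ has a finite limit $k_\infty$ [see, e.g., French, Ilchmann and Ryan (2006)].

Has the controller then found a stabilizing gain? Equivalently, is the *limit system* $\dot x=(A-k_\infty BC)x$ exponentially stable? This cannot hold for all initial states, since the gain never moves when $x(0)=0$. The natural conjecture is that it holds for generic initial states.

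The limit system is studied in Ilchmann (1993). Townley (1996) proved the conjecture for switching controllers, whose feedback gain is a piecewise constant function of $k$. His proof decomposes the motion at the switching times, and does not apply to (1.1). Krstić (1996) used invariant manifolds to show that convergence to a linearly unstable equilibrium of an adaptive loop is exceptional. That argument applies here, but it gives no information about *marginal* gains, at which the rightmost closed-loop eigenvalues lie on the imaginary axis. Exponential decay can also be enforced by changing the controller [Ilchmann and Logemann (1992)]. As far as we know, the conjecture has remained open for (1.1) itself.

We show that the conjecture is true for every plant with one input and one output, and false for plants with two inputs and two outputs. To see what is involved, let $k^*$ be a marginal gain and put $\kappa=k^*-k$. A first-order plant gives
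$$\dot x=-a\kappa x,\qquad \dot\kappa=-x^2 .$$
Here $x^2-a\kappa^2$ is constant, so only one level set can converge to the origin. In higher order there is no such integral in general. Several eigenvalues may reach the imaginary axis together, with different orders of contact. They may also collide there, in which case the eigenvector coordinates become singular as $\kappa\to0$. We prove that the marginal gain still attracts only a null set, provided that the root locus is nonsingular at the points of contact (Theorem 2.3). This condition is automatic for a single loop (Theorem 3.1) and generic for several loops (Theorem 3.2). At a singular point, an open set of solutions can converge to a marginal gain, at the rate $1/t$ (Theorem 3.3).

Our counterexample differs from those of Townley (1999) and Rokni Lamooki, Townley and Osinga (2005). They find open sets of initial conditions with destabilizing limits for adaptive designs on nonlinear plants. In our example the plant is linear and satisfies the standard hypotheses for (1.1).

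Section 2 contains the general theorem and its proof, apart from one case. Section 3 applies the theorem and gives the counterexample. Section 4 treats the remaining case, in which all critical modes are weakly damped or weakly amplified. Technical lemmas are collected in the Appendix.

We write $|\cdot|$ for Euclidean and operator norms, and $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian inner product. "Null" refers to Lebesgue measure. A matrix is Hurwitz if all its eigenvalues have negative real parts. The letters $c,c_1,\dots$ denote positive constants that may change from line to line. Inequalities for derivatives of norms and maxima refer to right derivatives.

## 2. Linear plants

We allow the gain to be a matrix function of the adapted parameter, $u=-K(k)y$. The closed loop is
$$\dot x=A(k)x,\qquad \dot k=|Cx|^2,\qquad A(k)=A-BK(k)C. \tag{2.1}$$
The controller (1.1) corresponds to $K(k)=kI$. The limit gain can be stabilizing only if some gain is, which explains our first assumption.

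**Assumption 2.1.** The function $K$ is real analytic on $\mathbf R$, and $A(k)$ is Hurwitz for at least one $k$.

Call $k$ *marginal* if the largest real part of an eigenvalue of $A(k)$ is zero. Let
$$p(\lambda,k)=\det(\lambda I-A(k)).$$
The second assumption says that the curve $p=0$ is nonsingular where it meets the imaginary axis at a marginal gain. It permits eigenvalues of any multiplicity and any order of contact with the axis.

**Assumption 2.2.** If $k$ is marginal, $\omega$ is real and $p(i\omega,k)=0$, then $\partial_\lambda p$ and $\partial_kp$ do not both vanish at $(i\omega,k)$.

We use three standard facts about an equilibrium of a smooth vector field [Kelley (1967) and Shilnikov, Shilnikov, Turaev and Chua (1998), Chapter 5].

1. If the Jacobian has an eigenvalue with positive real part, then all forward orbits that stay in a small neighborhood lie in a $C^1$ submanifold of positive codimension.
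2. An orbit that converges exponentially to the equilibrium eventually lies in the local stable manifold. The dimension of this manifold is the number of eigenvalues with negative real part.
3. If no eigenvalue has positive real part, there is a $C^2$ local center manifold, which contains all nearby equilibria. There is also a $C^1$ submersion of a neighborhood onto this manifold, which fixes its points and maps solutions to solutions.

**Theorem 2.3.** *Let Assumptions 2.1 and 2.2 hold, and fix any initial gain $k(0)$. The set of initial states for which $k(t)$ is bounded and $A(k_\infty)$ is not Hurwitz is null.*

*If $k(t)$ is bounded for every initial state, then $A(k_\infty)$ is Hurwitz on an open and dense set of initial states of full measure. On this set, $x(t)$ and $k(t)$ converge exponentially.*

**Proof.** The unobservable subspace of $(C,A)$ is invariant under every $A(k)$. The restriction of $A(k)$ to it does not depend on $k$, and is Hurwitz by Assumption 2.1. Passing to the quotient changes neither $k(t)$ nor the assumptions. We may therefore suppose that $(C,A)$ is observable and $n\ge1$.

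Apply variation of constants to $\dot x=Ax-BK(k)y$. Since the observability Gramian on $[0,1]$ is invertible,
$$|x(t)|^2\le c\int_t^{t+1}|y|^2 \tag{2.2}$$
as long as $k$ stays in a given compact set. Thus a solution with bounded gain converges to the equilibrium $(0,k_\infty)$.

Suppose that $A(k^*)$ is Hurwitz. There is a positive definite quadratic form $V$ with $\frac{d}{dt}V(x)\le-|x|^2-|y|^2$ for $k$ near $k^*$. Then $V(x)+k$ is nonincreasing, so solutions that start near $(0,k^*)$ stay near it and converge exponentially. Hence the second assertion follows from the first.

Let $\mathcal B\subset\mathbf R^{n+1}$ be the set of initial conditions with bounded gain and non-Hurwitz limit. It suffices to show that $\mathcal B$ is null. Indeed, $\mathcal B$ is invariant, and the flow is transversal to each hyperplane $k=\text{const}$ outside the proper subspace $Cx=0$.

The equilibria at which $A(k)$ has an eigenvalue with positive real part are covered by countably many neighborhoods as in fact 1. So they attract only a null set. Marginal gains are zeros of the analytic function $\det(A(k)\otimes I+I\otimes A(k))$, which is nonzero when $A(k)$ is Hurwitz. So there are at most countably many of them.

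Fix a marginal gain $k^*$ and put $\kappa=k^*-k$. Let $E$ be the set of points, other than $(0,k^*)$, whose solutions converge to $(0,k^*)$. We must show that $E$ is null, and it is enough to do so for small $\kappa$. By (2.2), solutions in $E$ satisfy
$$\kappa(t)=\int_t^\infty|y|^2>0,\qquad |x(t)|^2+\int_t^\infty|x|^2\le c\kappa(t). \tag{2.3}$$

*Decoupling.* Let $i\omega_b$ be the distinct imaginary eigenvalues of $A(k^*)$, with multiplicities $m_b$, and let $m=\max_bm_b$. Spectral projections give an analytic matrix $P(\kappa)$ that block diagonalizes $A(k^*-\kappa)$. There is a Hurwitz block $A_s(\kappa)$, which we may take to have negative definite symmetric part, and a block $A_b(\kappa)$ for each $b$. We choose all bases compatibly with complex conjugation. Real states then form a fixed real subspace, in which volumes are measured.

If $m_b\ge2$, then $\partial_kp(i\omega_b,k^*)\ne0$. The adjugate of $i\omega_bI-A(k^*)$ is therefore nonzero, and $i\omega_b$ has a single Jordan block. In all cases we can write
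$$A_b(\kappa)=i\omega_bI+J_b+\kappa H_b(\kappa),$$
where $J_b$ is the upper shift matrix of size $m_b$. Let $e_b$ be the lower left entry of $H_b(0)$. Since $\det(J_b+\kappa H_b)=\pm e_b\kappa+O(\kappa^2)$, we have $e_b\neq0$ whenever $m_b\ge2$.

Put $q=P(\kappa)^{-1}x=(q_s,q_c)$, where $q_c=(q_b)_b$. Then
$$\dot q=\operatorname{diag}\big(A_s(\kappa),(A_b(\kappa))_b\big)q+|y|^2P^{-1}(\partial_\kappa P)\,q. \tag{2.4}$$

Suppose first that $m\le2$ and that $e_b$ is real and negative for every block of size two. Then $E$ is null by Theorem 4.1 below. In every other case $m\ge2$, and for some block of size $m$ the number $e_b$ has an $m$th root with positive real part. We treat this case now.

*A volume estimate.* By fact 3, it suffices to work within the center manifold, in coordinates $(q_c,\kappa)$, and with solutions that remain near the origin. The equations there are
$$\dot q_c=\operatorname{diag}(A_b(\kappa))q_c+|y|^2f(q_c,\kappa),\qquad\dot\kappa=-|y|^2, \tag{2.5}$$
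where $y$ and $f$ are $C^2$ functions that vanish at $q_c=0$. The divergence of (2.5) is $O(|\kappa|+|q_c|^2)$, which is $O(\kappa)$ on $E$ by (2.3). Let $\Phi_t$ be the flow. For measurable subsets $E'$ of $E$ in the center manifold, Liouville's formula gives
$$\operatorname{vol}E'\le e^{cS}\operatorname{vol}\Phi_t(E')\qquad\text{if }\int_0^t\kappa\le S\text{ on }E'. \tag{2.6}$$

The points of $E$ with $\int_0^\infty\kappa<\infty$ form a null set. Otherwise, Egorov's theorem gives a subset of positive volume on which this integral is bounded and $\Phi_t$ tends to zero uniformly. This contradicts (2.6).

*Escape from a box.* For small $\varepsilon,\delta>0$, put
$$\mu=\delta^{1/m},\qquad X_b=\operatorname{diag}(1,\mu^{-1},\dots,\mu^{1-m_b})q_b,\qquad Y=(\mu\delta)^{-1/2}X,\qquad\vartheta=\kappa/\delta-1 .$$
Suppose that a solution in $E$ has $(1-\varepsilon)\delta\le\kappa\le\delta$ throughout $[t,t+2/\mu]$. By Lemma A.1, at time $t$ it lies in the box
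$$\mathcal Q_\delta=\{|Y|\le c\varepsilon^{1/2},\ -\varepsilon\le\vartheta\le0\}.$$

In the time variable $\mu t$, system (2.5) becomes
$$Y'=(i\Omega_0/\mu+G)Y+f_1(Y,\vartheta),\qquad\vartheta'=f_2(Y,\vartheta). \tag{2.7}$$
Here $\Omega_0=\operatorname{diag}(\omega_bI)$, and $G$ is obtained from $\operatorname{diag}(J_b)$ by placing $e_b$ in the lower left corner of each block of size $m$. Thus $G$ has an eigenvalue with positive real part.

On $\mathcal Q_\delta$, the Lipschitz constants of $f_1$ and $f_2$ are $O(\varepsilon^{1/2}+\mu)$. To see this, note that the $(i,j)$ entry of $\kappa H_b$ becomes $(1+\vartheta)\mu^{m-1+j-i}(H_b)_{ij}$. The term $|y|^2f$ contributes $O(|Y|^2)$ to the derivative of $f_1$, and the derivative of $f_2$ is $O(|Y|)$.

Fix $\varepsilon$ small. By Lemma A.2, for small $\delta$, the points that remain in $\mathcal Q_\delta$ for $T$ units of the original time have volume at most
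$$c\,e^{-c_1\mu T}. \tag{2.8}$$
This bound also holds in the coordinates $(q_c,\kappa)$, since returning to them decreases volume.

*Solutions with $\int_0^\infty\kappa=\infty$.* Let $\delta_j=(1-\varepsilon)^j$ and $\mu_j=\delta_j^{1/m}$. Let $\tau_j$ be the time that $\kappa$ spends in $(\delta_{j+1},\delta_j]$, and put $S_j=\sum_{i\le j}\delta_i\tau_i$. Then $S_j\to\infty$. Since $\prod_{j\ge2}(1-j^{-2})>0$, there are infinitely many $j$ with
$$1\le S_j\le j^2\delta_j\tau_j .$$

For a large such $j$, put $T=\lfloor\tau_j/2\rfloor$, and let $t$ be the first integer time at which $\kappa\le\delta_j$. Then
$$T\ge\frac1{3j^2\delta_j},\qquad t\le \frac{S_j}{\delta_j}\le3j^2T,\qquad\int_0^t\kappa\le S_j\le3j^2\delta_jT .$$
Also $1+2/\mu_j<T$, because $\mu_j\ge\delta_j^{1/2}$. The solution therefore lies in $\mathcal Q_{\delta_j}$ throughout $[t,t+T]$.

Sum (2.6) and (2.8) over the possible integers $t$ and $T$. The initial points for which a given large $j$ has the above property have volume at most
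$$\sum_{T\ge(3j^2\delta_j)^{-1}}c\,j^2T\exp\big(cj^2\delta_jT-c_1\delta_j^{1/2}T\big).$$
This is summable in $j$. The Borel–Cantelli lemma completes the proof. □

**Remark 2.4.** Decoupling transformations such as $P(\kappa)$ are standard in singular perturbation theory [Kokotović (1984)]. A time-varying transformation, followed by a separate rescaling of each block, is used in Konda and Tsitsiklis (2004), where the small parameter follows a prescribed schedule. Here it is driven by the state, and its rate of decrease is unknown in advance. Systems with a line of equilibria, such as (2.1), are also the subject of the theory of bifurcation without parameters [Liebscher (2015)], which classifies cases of low codimension.

## 3. Single input versus two inputs

We now determine how restrictive Assumption 2.2 is for the controller (1.1). With one input and one output it is no restriction.

**Theorem 3.1.** *Consider a single-input, single-output plant of any order that is exponentially stabilized by some constant output gain. The conclusions of Theorem 2.3 hold for the controller (1.1).*

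*In particular, if the plant is minimum phase and $CB>0$, then for every $k(0)$ the limit system is exponentially stable on an open and dense set of initial states of full measure.*

**Proof.** Since $BC$ has rank at most one, $p(\lambda,k)=p_0(\lambda)+kp_1(\lambda)$. A common root of $p_0$ and $p_1$ is an eigenvalue of every $A(k)$, so it cannot be imaginary. Hence $\partial_kp=p_1(i\omega)\ne0$ whenever $p(i\omega,k)=0$. □

**Remark.** The same proof applies to an analytic scalar gain $K(k)$ that satisfies Assumption 2.1, such as a Nussbaum function, because then $\partial_kp=K'(k)p_1$. The only single-loop case it does not cover is a multiple imaginary eigenvalue at a marginal gain that is also a critical point of $K$.

**Theorem 3.2.** *For square plants of any fixed dimensions and $K(k)=kI$, Assumption 2.2 holds for almost all $(A,B,C)$.*

**Proof.** Suppose that $A$ has distinct eigenvalues. Since $p$ is monic in $\lambda$, a repeated factor of $p$ would give a repeated root at $k=0$. So $p$ has no repeated factor, and the complex curve $p=0$ has finitely many singular points.

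Replacing $A$ by $A-aI$, with $a$ real, translates this curve by $-a$ in the $\lambda$ direction. Assumption 2.2 therefore fails for only finitely many $a$. The exceptional plants form a semialgebraic set, and Fubini's theorem shows that it is null. □

The next result shows that Assumption 2.2 cannot be dropped, even for high-gain plants. Fix any real $k^*$, and let
$$A_*=\begin{bmatrix}0&1&0\\0&0&0\\0&0&-9\end{bmatrix},\quad
B=\begin{bmatrix}3&-12\\0&-9\\28&40\end{bmatrix},\quad
C=\begin{bmatrix}1&0&1\\0&1&1\end{bmatrix},\quad A=A_*+k^*BC. \tag{3.1}$$

**Theorem 3.3.** *The plant (3.1) is controllable, observable and minimum phase, and $CB$ is symmetric positive definite. There is a constant $\kappa_1>0$, independent of $k^*$, with the following property. For every $k(0)\in(k^*-\kappa_1,k^*)$, there is a nonempty open set of initial states for which the controller (1.1) gives*
$$t\,(k^*-k(t))\to1,\qquad t\,x(t)\to(1,0,0)^\top .$$
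*For all these initial states the limit system is $\dot x=A_*x$, which has unbounded solutions.*

**Proof.** The second and third rows of $B$ are nonzero, and so are the first and third columns of $C$. The eigenvector test applied to $A_*$ gives controllability and observability, and output feedback preserves both. Next,
$$CB=\begin{bmatrix}31&28\\28&31\end{bmatrix}$$
has eigenvalues $3$ and $59$. The kernel of $C$ is spanned by $a=(1,1,-1)^\top$, and the left kernel of $B$ by $b=(84,-152,-9)$. The only zero of the plant is therefore $bAa/(ba)=-3/59$.

With $\kappa=k^*-k$, the closed loop is $\dot x=A_*x+\kappa By$. Substitute
$$x_1=\kappa\xi_1,\qquad x_2=\kappa^2\xi_2,\qquad x_3=\kappa^2\xi_3,\qquad e=9\xi_3-28\xi_1,\qquad ds=\kappa\,dt .$$
Then $y_1=\kappa(\xi_1+\kappa\xi_3)$ and $y_2=\kappa^2(\xi_2+\xi_3)$. Write primes for derivatives in $s$. Uniformly for bounded $\xi$,
$$\begin{aligned}
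\xi_1'&=3\xi_1+\xi_2+\xi_1^3+O(\kappa),\\
\xi_2'&=-28\xi_1-9\xi_2+2\xi_1^2\xi_2-e+O(\kappa),\\
e'&=-9e/\kappa+O(1),\\
\kappa'&=-\kappa\,(\xi_1^2+O(\kappa)).
\end{aligned}\tag{3.2}$$

When $e=\kappa=0$, the first two equations have the equilibrium $(1,-4)$. The Jacobian there is
$$\begin{bmatrix}6&1\\-44&-7\end{bmatrix},$$
with trace $-1$ and determinant $2$, so it is Hurwitz. Let $V(\xi_1,\xi_2)$ be a quadratic Lyapunov function centered at this equilibrium. For a small $v_0>0$, on the set $\{V\le v_0,\ |e|\le1\}$ we have $\xi_1\ge1/2$ and
$$V'\le-c_1V+c(|e|+\kappa).$$
Choose $e_0$ small, and then $\kappa_1$ small. By (3.2), the open set
$$\{V<v_0,\ |e|<e_0,\ 0<\kappa<\kappa_1\}$$
is forward invariant, and $\kappa'\le-\kappa/8$ in it.

Along solutions in this set, $\kappa\to0$ and $t=\int ds/\kappa\to\infty$ as $s\to\infty$. It follows that $e\to0$, and then that $V\to0$. Finally, $\frac d{dt}\kappa^{-1}=\xi_1^2+O(\kappa)\to1$. This gives both limits. □

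**Remark.** Taking $0<k^*<\kappa_1$ gives a counterexample with the customary initial gain $k(0)=0$.

The example has the smallest possible dimensions among high-gain plants. One input is excluded by Theorem 3.1. If $n\le2$ and Assumption 2.2 fails at $k^*$, then $n=2$ and $A(k^*)$ has a double zero eigenvalue. The divergence of (2.1) is then $\kappa\operatorname{tr}(CB)$, which is positive on $E$. So $E$ is null by the argument following (2.6).

## 4. Weakly damped modes

We return to the case left open in the proof of Theorem 2.3, and keep its notation. In this case the matrices $A(k)$ may be Hurwitz for all $k$ just below $k^*$, so we cannot rely on an unstable eigenvalue. We show instead that a suitably rescaled amplitude is unstable.

**Theorem 4.1.** *Suppose that $m\le2$, and that $e_b=-\beta_b^2<0$ for every block of size two. Then $E$ is null.*

**Proof.** Put $\nu=\kappa^{1/2}$. For a block of size two,
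$$\operatorname{diag}(1,\nu)^{-1}(J_b+\kappa H_b)\operatorname{diag}(1,\nu)=\nu\left(\begin{bmatrix}0&1\\-\beta_b^2&0\end{bmatrix}+O(\nu)\right).$$
This matrix is diagonalized by an analytic matrix $Q_b(\nu)$, whose columns at $\nu=0$ are a common multiple of $(1,\pm i\beta_b)^\top$. Define $\xi_b$ by $q_b=\operatorname{diag}(1,\nu)Q_b(\nu)\xi_b$. For a block of size one, let $\xi_b$ be a constant multiple of $q_b$. Let $\xi_s=q_s$.

We call the scalar coordinates outside $\xi_s$ *modes*. The two modes $j,j^*$ of a block of size two form a *pair*. Equation (2.4) becomes
$$\dot\xi=\Lambda(\nu)\xi+\rho\,\big(\tfrac12\Pi+\nu\Gamma(\nu)\big)\xi,\qquad
\rho=-\frac{d}{dt}\log\kappa=\frac{|\hat C(\nu)\xi|^2}{\kappa}. \tag{4.1}$$
The matrices $\Lambda$, $\Gamma$ and $\hat C$ are analytic. The matrix $\Pi$ is the orthogonal projection that equals $\frac12\left[\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right]$ on each pair and vanishes elsewhere. By (2.3), $\rho$ is bounded on $E$.

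The columns of $\hat C(0)$ that belong to modes are nonzero by observability, and are equal within a pair. We scale the modes so that these columns have length one.

The matrix $\Lambda$ consists of $A_s(\nu^2)$ and diagonal entries $\lambda_j(\nu)$. For an unpaired mode, $\lambda_j=i\omega_b+O(\nu^2)$. For a pair,
$$\lambda_j(\nu)=i\omega_b\pm i\beta_b\nu+O(\nu^2),\qquad\lambda_{j^*}(\nu)=\lambda_j(-\nu). \tag{4.2}$$
The *order* of a mode is the order of vanishing of $\operatorname{Re}\lambda_j$ at $\nu=0$. It is at least two, and is the same for both members of a pair. A mode is *damped* if $\operatorname{Re}\lambda_j(\nu)<0$ for small $\nu>0$. We regard $\xi_s$ as damped, of order zero.

*Step 1: The size of a solution.* We claim that each solution in $E$ either converges exponentially or satisfies, for some integer $\ell\ge2$,
$$0<\limsup_{t\to\infty}\frac{|\xi|^2}{\kappa\nu^\ell}<\infty. \tag{4.3}$$

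Define $t^+$ by $\kappa(t^+)=\kappa(t)/2$. Lemma A.1 with $\mu=\nu(t)$, together with (2.3), gives
$$|\xi(t)|^2+\int_t^{t^+}|\xi|^2\le c\kappa(t). \tag{4.4}$$

We go through the orders of the damped modes in increasing order. Suppose that either $\ell=0$, or $\ell$ is such an order and $|\xi|^2=o(\kappa\nu^\ell)$. Let $\xi_-$ consist of the damped coordinates of order at most $\ell$, and let $\xi_+$ consist of the others. Then
$$\frac d{dt}|\xi_-|\le-c_1\nu^\ell|\xi_-|+o(\nu^\ell)|\xi|,\qquad\frac d{dt}|\xi_+|\ge-o(\nu^\ell)|\xi| .$$
For $\ell>0$ this holds because $\rho=o(\nu^\ell)$. For $\ell=0$ it holds because $\Pi$ is nonnegative and vanishes on $\xi_s$.

Moreover, $\int^\infty\nu^\ell dt=\infty$, since $\rho\le c\nu^\ell$ and $\int^\infty\rho\,dt=\infty$. While the ratio $|\xi_+|/|\xi_-|$ lies in a given compact subset of $(0,\infty)$, its logarithmic derivative is eventually at least $c_1\nu^\ell/2$. Hence the ratio tends to $0$ or to $\infty$.

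If it tends to $0$, then eventually $\frac d{dt}|\xi|^2\le-c_1\nu^\ell|\xi|^2$. For $\ell=0$, the solution converges exponentially. For $\ell>0$, we get
$$-\frac d{dt}(\kappa\nu^\ell)\le c\nu^\ell|\xi|^2\le-c_2\frac d{dt}|\xi|^2 .$$
Integration over $[t,\infty)$ gives $\kappa\nu^\ell\le c_2|\xi|^2$, contrary to our supposition.

Now let the ratio tend to $\infty$, and put $z=|\xi_+|^2$. Let $\ell'$ be the least order of a damped mode in $\xi_+$. Since $\langle\xi_+,\Pi\xi\rangle\ge-|\xi_+||\xi_-|$,
$$\frac d{dt}\log z\ge-c\nu^{\ell'}-o(1)\rho. \tag{4.5}$$
If $\xi_+$ had no damped mode, the first term would be absent. Then $z(t^+)\ge\frac34z(t)$ for all large $t$, which contradicts $z\le c\kappa$. So $\ell'$ exists.

Put $H(t)=z(t)/(\kappa\nu^{\ell'})(t)$ and $\tau=\nu(t)^{\ell'}(t^+-t)$. For large $t$, (4.5) gives
$$z(r)\ge0.9\,z(t)\exp\big(-c\nu(t)^{\ell'}(r-t)\big),\qquad t\le r\le t^+ .$$
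Together with (4.4), this yields $H(t)\min(\tau,1)\le c$. If $H(t)$ exceeds a sufficiently large constant, then $\tau$ is so small that $z(t^+)\ge\frac34z(t)$. This implies $H(t^+)\ge H(t)$, and iteration again contradicts $z\le c\kappa$.

Thus $H$ is bounded. Either (4.3) holds with $\ell'$, or the argument can be repeated with $\ell'$ in place of $\ell$. There are finitely many orders, so the claim follows. The exponentially convergent solutions form a null set by fact 2. From now on we fix $\ell\ge2$ and consider the solutions that satisfy (4.3).

*Step 2: The averaged equations.* Put
$$d=\frac{\ell+2}4\ge1,\qquad\eta=\kappa^{-d}\xi,\qquad ds=\nu^\ell dt .$$
With primes for derivatives in $s$,
$$\eta'=\nu^{-\ell}\Lambda\eta+|\hat C\eta|^2\big(dI+\tfrac12\Pi+\nu\Gamma\big)\eta,\qquad(\log\kappa)'=-|\hat C\eta|^2. \tag{4.6}$$
Along our solutions, $\eta$ is bounded and does not tend to zero. Since $\kappa\to0$, the time $s$ tends to infinity.

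Write $\eta=(\eta_f,\eta_w)$. The fast part $\eta_f$ consists of the coordinates of order less than $\ell$, and the weak part $\eta_w$ consists of the others. For a weak mode,
$$\nu^{-\ell}\lambda_j(\nu)=i\Omega_j(\nu)+\alpha_j+O(\nu),$$
where $\Omega_j$ is a real polynomial in $1/\nu$ without constant term. Let $S$ be the set of weak modes with $\operatorname{Re}\alpha_j<0$, and let $U$ be the set of the other weak modes. Along a solution, define
$$\varphi(s)=\int_0^s\Omega(\nu),\qquad w=(e^{-i\varphi}\eta_w,\log\kappa),$$
where the exponential acts mode by mode.

For any integer $L\ge1$, Lemma A.3 provides variables
$$\chi=\eta_f-h(\eta_w,\nu)=\eta_f+O(\nu),\qquad W=(\zeta,\log\bar\kappa)=w+O(\nu).$$
With $\bar\nu=\bar\kappa^{1/2}$, they satisfy
$$\chi'=\nu^{-\ell}\Lambda_f\chi+\mathcal R_1,\qquad
W'=\big(F(\zeta),-|\zeta|^2\big)+\bar\nu F_1(\zeta,\bar\nu)+\mathcal R_2. \tag{4.7}$$
Here $F_1$ is a polynomial and $\mathcal R_i=O(|\chi|+\nu^L)$. The leading term is
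$$F_j(\zeta)=\begin{cases}(\alpha_j+d|\zeta|^2)\zeta_j,&j\text{ unpaired},\\[2pt]
\big(\alpha_j+(d+\frac14)|\zeta|^2\big)\zeta_j-\frac14V_j(\zeta)\zeta_{j^*},&j\text{ paired}.\end{cases} \tag{4.8}$$
Each $V_j$ is a sum of terms $\zeta_l\overline{\zeta_{l^*}}$, with at most one term from each weak pair.

We next show that
$$\langle\zeta_U,F_U(\zeta)\rangle\ge d|\zeta|^2|\zeta_U|^2. \tag{4.9}$$
Let $a$ be the norm of the paired part of $\zeta_U$. It suffices to check that $\sum|V_j||\zeta_j||\zeta_{j^*}|\le|\zeta|^2a^2$, where the sum is over paired $j\in U$. By (4.2), $\operatorname{Re}\alpha_{j^*}=(-1)^\ell\operatorname{Re}\alpha_j$.

If $\ell$ is even, no pair is split between $S$ and $U$, and we use $|V_j|\le|\zeta|^2/2$. If $\ell$ is odd, every weak pair meets $U$. Then both $|V_j|$ and $\sum|\zeta_j||\zeta_{j^*}|$ are at most $|\zeta|a$. This proves (4.9).

Expanding (4.9) at $\zeta_U=0$ gives
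$$F_U(\zeta_S,0)=0,\qquad\langle v,\partial_UF_U(\zeta_S,0)v\rangle\ge d|\zeta_S|^2|v|^2. \tag{4.10}$$
We call $\zeta_S'=F_S(\zeta_S,0)$ the *reduced equation*.

*Step 3: Bounds along a solution.* Let $\chi_-$ be the damped part of $\chi$, and let $\chi_+$ be the rest. By (4.7),
$$|\chi_+|'\ge\frac{c_1}\nu|\chi_+|-c(|\chi|+\nu^L),\qquad|\chi_-|'\le-\frac{c_1}\nu|\chi_-|+c(|\chi|+\nu^L).$$
If $|\chi_+|>\max(|\chi_-|,\nu^L)$ at a late time, this inequality persists and $\chi_+$ becomes unbounded. That is impossible. Consequently, at late times $|\chi_-|/\nu^L$ has logarithmic derivative less than $-1$ whenever it is at least one. Thus $|\chi|\le2\nu^L$ eventually.

From then on, (4.7) and (4.9) give
$$|\zeta_U|'\ge d|\zeta|^2|\zeta_U|-c\nu. \tag{4.11}$$
Since $\zeta$ is bounded and $|\zeta|\ge|\zeta_U|$, this forces $\zeta_U\to0$. Hence $\zeta_S$ solves the reduced equation with an error that tends to zero. The origin is exponentially stable for the reduced equation, so $\liminf|\zeta_S|=0$ would imply $\eta\to0$. Therefore $\liminf|\eta|>0$.

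For an integer $R\ge1$, let $E(R,L,\varepsilon)$ be the set of points of $E$ with $\nu\le\varepsilon$ whose solutions satisfy
$$R^{-1}\le|\eta|\le R,\qquad|\chi|\le2\nu^L\qquad\text{for all }s\ge0 .$$
For each of our solutions there is an $R$ such that, for every $L$ and every small $\varepsilon$, the solution enters this set. It is therefore enough to find, for each $R$, values of $L$ and $\varepsilon$ for which the set is null.

On this set, for small $\varepsilon$, (4.11) implies $|\zeta_U|\le c\nu$ for all $s\ge0$. Indeed, since $\nu$ is nonincreasing, a larger value would grow without bound. Thus, uniformly on the set,
$$|\zeta_U|\le c\nu,\qquad|\zeta_S|=|\eta|+O(\nu),\qquad\zeta_S'=F_S(\zeta_S,0)+O(\nu). \tag{4.12}$$

*Step 4: Comparison of two solutions.* Take two solutions that start in $E(R,L,\varepsilon)$. Let $\Delta$ denote the second minus the first, at the same value of $s$. Other symbols refer to the first solution. Put
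$$g=-\Delta\log\bar\kappa,\qquad\mathcal I(s)=\int_0^s|\Delta\log\kappa| .$$
We consider only intervals $[0,s]$ on which $|g|\le1$. On such an interval, the values of $\nu$ and $\bar\nu$ for the two solutions are all comparable.

We first estimate the effect of the phases. Let $\mathbf n$ be one of the finitely many integer vectors in (A.1). For small $\nu$, the function $|\mathbf n\cdot\Omega(\nu)|$ is decreasing in $\nu$. Its logarithmic derivative with respect to $\log\kappa$ is at most $\ell$ in absolute value. Hence
$$|\mathbf n\cdot\Delta\varphi|\le c_\ell\,|\mathbf n\cdot\Omega(\nu)|\,\mathcal I,$$
where $c_\ell$ depends only on $\ell$. Similarly, $|\Delta\varphi|\le c\nu^{-\ell}\mathcal I$. Taking differences in (A.1), we obtain, for small $\varepsilon$,
$$\mathcal I'\le|\Delta w|\le2|\Delta W|+c_*\mathcal I. \tag{4.13}$$

The constant $c_*$ depends on $R$ but not on $L$. This is because the terms with $r=0$ in (A.1) do not depend on $L$, while the others carry an extra factor $\nu$. We can therefore fix an integer $\sigma\ge\max(1,4R^2c_*)$ and then set
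$$L=\ell+2\sigma+1 .$$

Let the matrix $D$ and the norms $\|\cdot\|_{\zeta,\gamma}$ be as in Section A.4. These norms involve a small parameter $\theta$. Define
$$\begin{aligned}
M&=\max\big\{|g|,\ \bar\nu^{-7/8}|\Delta\zeta_U|,\ \bar\nu^{-15/16}|\Delta\chi_+|\big\},\\
N&=\max\big\{\|\Delta\zeta_S-gD\zeta_S\|_{\zeta_S,1/8},\ \bar\nu^{-15/16}|\Delta\chi_-|,\ \bar\kappa^\sigma\mathcal I\big\}.
\end{aligned}$$
We claim that, if $\theta$, then $g_0$, and then $\varepsilon$ are chosen small enough, no two of the solutions satisfy
$$N\le M,\qquad0<M\le g_0 \tag{4.14}$$
at time zero.

Suppose that (4.14) holds on $[0,s]$. Then $|\Delta W|\le cM$, and (4.13) gives $|\Delta w|\le c\nu^{-2\sigma}M$. Also $|\Delta\varphi|\le c\nu^{-\ell-2\sigma}M$. By (A.2) and the choice of $L$,
$$|\Delta\mathcal R_i|\le c|\Delta\chi|+c\nu^L(|\Delta w|+|\Delta\varphi|)\le c\nu^{15/16}M .$$
The difference of the matrices $\nu^{-\ell}\Lambda_f$, applied to either value of $\chi$, is $O(\nu^{L-\ell}|\Delta w|)=O(\nu M)$.

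Put $\epsilon_1=g_0+\varepsilon^{1/16}$. Taking differences in (4.7), and using (4.10) and (4.12), we find
$$\begin{aligned}
\Delta\chi'&=\nu^{-\ell}\Lambda_f\Delta\chi+O(\nu^{15/16}M),\\
g'&=2\langle\zeta_S,\Delta\zeta_S\rangle+O(\epsilon_1M),\\
\Delta\zeta_S'&=\partial_SF_S(\zeta_S,0)\Delta\zeta_S+O(\epsilon_1M),\\
|\Delta\zeta_U|'&\ge(d|\zeta_S|^2-c\epsilon_1)|\Delta\zeta_U|-c\nu^{15/16}M .
\end{aligned}\tag{4.15}$$
The last line uses $\partial_SF_U=O(\nu)$ on the segment between the two values of $\zeta$.

Every entry that attains the maximum $M$ has derivative at least
$$\big((d+\tfrac7{16})|\zeta_S|^2-c\theta-c_\theta\epsilon_1\big)M, \tag{4.16}$$
where only $c_\theta$ depends on $\theta$. For the first entry this follows from Lemma A.4(a). For the second it follows from (4.15) and $(\log\bar\nu^{-7/8})'=\frac7{16}|\zeta_S|^2+O(\nu)$. The third entry grows at a rate of at least $c_1/\nu-c$.

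If $N=M$, every entry that attains the maximum $N$ has derivative at most
$$\big((d+\tfrac38)|\zeta_S|^2+c\theta+c_\theta\epsilon_1\big)M. \tag{4.17}$$
For the first entry this is Lemma A.4(b). The second entry decreases. For the third, (4.13) and the choice of $\sigma$ give $(\bar\kappa^\sigma\mathcal I)'\le2\bar\kappa^\sigma|\Delta W|\le c\nu M$.

Since $|\zeta_S|\ge1/(2R)$, we can choose the parameters so that (4.16) strictly exceeds (4.17). Then $N\le M$ persists, and $M$ grows exponentially until it equals $g_0$. The last two entries of $M$ are always $O(\varepsilon^{1/8})$. For small $\varepsilon$, at that time we therefore have
$$|g|=g_0,\qquad\|\Delta\zeta_S-gD\zeta_S\|_{\zeta_S,1/8}\le g_0. \tag{4.18}$$

Suppose that this happens for a sequence $\varepsilon\to0$. Along a subsequence, the two values of $\zeta_S$ in (4.18) converge and $g$ is constant. By (4.12), the forward orbits of the two limits under the reduced equation stay in $R^{-1}\le|\zeta_S|\le R$. The limits satisfy (4.18), which contradicts Lemma A.5. This proves the claim.

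*Step 5: Conclusion.* Fix a point of $E(R,L,\varepsilon)$. Consider real displacements of the form
$$\Delta\log\kappa=-a,\qquad|\Delta\eta-aD\eta_S|\le\nu a,$$
where $a>0$ is small and $D\eta_S$ is extended by zero to the other coordinates. The set $S$ and the matrix $D$ are invariant under conjugation of modes. These displacements therefore form a truncated cone with nonempty interior in the real state space.

At $s=0$ we have $\mathcal I=0$, and $\varphi=0$ for both points. For such a displacement,
$$g=a(1+O(\nu)),\qquad N=O(\nu^{1/16}a),\qquad M=O(a).$$
So (4.14) holds, and the displaced point is not in $E(R,L,\varepsilon)$. Thus no point of this set is a Lebesgue density point of it, and the set is null. □

## APPENDIX: AUXILIARY RESULTS

### A.1. An observability estimate

**Lemma A.1.** *Consider a solution in $E$ with $\kappa(t)$ small. Let $0<\mu\le1$ satisfy $\kappa(t)\le\mu^m$, and put $X_b=\operatorname{diag}(1,\mu^{-1},\dots,\mu^{1-m_b})q_b$. Then*
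$$|X(t)|^2\le c\mu\int_t^{t+2/\mu}|y|^2,\qquad\int_t^\infty|X|^2\le c\kappa(t),$$
*where $c$ does not depend on $\mu$, on $t$ or on the solution.*

**Proof.** By (2.3) and (2.4), $\dot q_b=(i\omega_bI+J_b)q_b+O(\kappa|x|)$. For $r\ge t$, the function $Z(r)=e^{-i\omega_br}X_b(r)$ therefore satisfies
$$\dot Z=\mu\big(J_bZ+O(|x|)\big),\qquad Z_1=O(|x|).$$
The matrix $J_b$ is observable from the first coordinate. The argument for (2.2), in the time variable $\mu r$, gives
$$|Z(t)|^2\le c\mu\int_t^{t+1/\mu}|x|^2 .$$
Now (2.2) yields the first inequality. It also holds at all later times, and integrating it gives the second. □

### A.2. Escape from a bounded set

**Lemma A.2.** *Consider (2.7) on a compact subset of the unit ball on which $f_1$ and $f_2$ have sufficiently small Lipschitz constants. The points whose solutions remain in this subset for $T$ units of time have volume at most $ce^{-c_1T}$. All constants depend only on $G$.*

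**Proof.** Let $a$ be the smallest positive real part of an eigenvalue of $G$. Split $(Y,\vartheta)$ into its component $Y_+$ in the unstable subspace of $G$ and the complementary spectral component $Y_0$, which includes $\vartheta$.

Choose Hermitian norms, block by block, in which the linear flow expands $Y_+$ at a rate of at least $2a/3$ and $Y_0$ at a rate of at most $a/3$. The term $i\Omega_0/\mu$ is an imaginary scalar on each block, so it does not affect these norms.

For small Lipschitz constants, the inequality $|\Delta Y_0|\le|\Delta Y_+|$ between two solutions persists. While it holds, $|\Delta Y_+|'\ge(a/2)|\Delta Y_+|$. Two of the points in question that have the same $Y_0$ are therefore within $ce^{-aT/2}$ of each other. The result follows from Fubini's theorem. □

### A.3. Verification of (4.7)

We use the usual constructions of an approximate slow manifold and of higher-order averaging [Sanders, Verhulst and Murdock (2007)]. The phases are left untransformed.

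Call a function *regular* if it is analytic near $\nu=0$, periodic in $\varphi$, and has Taylor coefficients in $\nu$ that are polynomials in the state variables and their conjugates and trigonometric polynomials in $\varphi$. For bounded states and small $\nu$, regular functions are bounded together with their first derivatives.

**Lemma A.3.** *For every $L\ge1$, equations (4.7) and (4.8) hold with a regular function $h=O(\nu)$ and with*
$$W=w+\sum_{r=0}^{L-1}\sum_{\mathbf n}\nu^r\,P_{r,\mathbf n}(e^{-i\varphi}\eta_w)\,\frac{e^{i\mathbf n\cdot\varphi}}{\mathbf n\cdot\Omega(\nu)}. \tag{A.1}$$
*The inner sums are over finitely many integer vectors with $\mathbf n\cdot\Omega\not\equiv0$. The $P_{r,\mathbf n}$ are polynomials in their argument and its conjugate, and do not depend on $L$. The remainders have the form*
$$\mathcal R_i=\mathcal A_i\chi+\nu^L\mathcal C_i, \tag{A.2}$$
*where $\mathcal A_i$ (a real-linear map) and $\mathcal C_i$ are regular functions of $(w,\varphi,\chi)$.*

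**Proof.** Given $h$, let its *defect* be the derivative of $\eta_f-h(\eta_w,\nu)$ along (4.6), evaluated on $\eta_f=h$. For $h=0$ the defect is regular. Suppose that it is $O(\nu^r)$. Its leading term is a sum of terms $\nu^rv\,\psi(\eta_w)$, where $v$ is a constant vector and $\psi$ is a monomial in the weak modes and their conjugates.

Let $\lambda_\psi$ be the corresponding sum of eigenvalues and their conjugates. Its real part is $O(\nu^\ell)$, whereas all fast coordinates have order less than $\ell$. Hence $\nu^\ell(\Lambda_f-\lambda_\psi I)^{-1}$ is analytic and $O(\nu)$. For each term, subtract
$$\nu^{r+\ell}(\Lambda_f-\lambda_\psi I)^{-1}v\,\psi(\eta_w)$$
from $h$. The singular linear part of (4.6) then cancels the leading term of the defect. All other changes are $O(\nu^{r+1})$, because the rest of (4.6) is regular. After $L$ steps the defect is $O(\nu^L)$. This gives the equation for $\chi$, with a remainder of the form (A.2).

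Next, $w'=f(w,\varphi)+\mathcal A\chi$, with $f$ and $\mathcal A$ regular. The vector $\varphi$ stays in the linear span of the values of $\Omega$, and all identities below are understood on this span. There, $e^{i\mathbf n\cdot\varphi}=1$ if $\mathbf n\cdot\Omega\equiv0$. For any other $\mathbf n$, the function $1/(\mathbf n\cdot\Omega)$ is analytic and $O(\nu)$.

Let $\mathcal D=\Omega\cdot\partial_\varphi+f\cdot\partial_w$. Start with $W=w$ and $\mathcal F=0$, and suppose that
$$\mathcal DW-\mathcal F(W)=\nu^r\sum_{\mathbf n}E_{\mathbf n}(e^{-i\varphi}\eta_w)e^{i\mathbf n\cdot\varphi}+O(\nu^{r+1}).$$
If $\mathbf n\cdot\Omega\equiv0$, add $\bar\nu^rE_{\mathbf n}(\zeta)$ to $\mathcal F$. Otherwise, subtract $\nu^rE_{\mathbf n}e^{i\mathbf n\cdot\varphi}/(i\,\mathbf n\cdot\Omega)$ from $W$. The change in $W$ is $O(\nu^{r+1})$, and $W-w=O(\nu)$. So the new value of $\mathcal DW-\mathcal F(W)$ is $\nu^{r+1}$ times a regular function. The last component of $W$ remains real, since its terms occur in conjugate pairs. After $L$ steps we have (A.1) and $W'=\mathcal F(W)+\mathcal R_2$, with $\mathcal R_2$ as in (A.2).

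It remains to compute the part of $\mathcal F$ with $r=0$. Let $l\ne l'$ be weak modes. By (4.2), the degree of $\Omega_l-\Omega_{l'}$ in $1/\nu$ is $\ell-1\ge1$ if $l'=l^*$, and is $\ell$ otherwise. The resonant part of $|\hat C(0)e^{i\varphi}\zeta|^2$ is therefore $|\zeta|^2$. This accounts for the equation for $\log\bar\kappa$ and for the diagonal terms in (4.8).

The off-diagonal part of $\Pi/2$ contributes the resonant part of
$$-\tfrac14\,|\hat C(0)e^{i\varphi}\zeta|^2\,e^{i(\varphi_{j^*}-\varphi_j)}\zeta_{j^*}.$$
A product $\zeta_l\overline{\zeta_{l'}}$ survives exactly when $\Omega_l-\Omega_{l'}\equiv\Omega_j-\Omega_{j^*}$. Comparing degrees gives $l'=l^*$, and at most one ordering of each pair qualifies. The product has coefficient one in $V_j$, because the two columns of $\hat C(0)$ are the same unit vector. □

### A.4. Instability of the reduced equation

In this section, $\zeta$ stands for $\zeta_S$. Divide $S$ into blocks $b$. A block is either an unpaired mode, with $d_b=d$, or the part of a pair that lies in $S$, with $d_b=d+\frac14$. Let $D=\operatorname{diag}(d_bI)$. By (4.8), the reduced equation is
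$$\zeta_b'=\big(\alpha_b+d_b|\zeta|^2I+B_b(\zeta)\big)\zeta_b. \tag{A.3}$$
Here $\alpha_b$ is diagonal, and its entries have a common real part $-a_b<0$. The matrix $B_b$ vanishes unless $b$ is a whole pair. In that case,
$$|B_b(\zeta)|\le\tfrac18|\zeta|^2,\qquad|\partial B_b(\zeta)[v]|\le\tfrac14\sum_{b'\text{ a pair}}|\zeta_{b'}||v_{b'}|. \tag{A.4}$$

For $0<\theta\le1$ and $\frac18\le\gamma\le\frac14$, define
$$\gamma_b=\gamma+d_b-d,\qquad\|v\|_{\zeta,\gamma}=\max_b\frac{|v_b|}{\gamma_b(|\zeta_b|+\theta)} .$$

**Lemma A.4.** *Let $\zeta$ solve (A.3), with $|\zeta|\le2R$. Let $v$ solve the variational equation along $\zeta$, and let $g'=2\langle\zeta,v\rangle$. Put $N_0=\|v-gD\zeta\|_{\zeta,\gamma}$. Suppose that at some time $\max(|g|,N_0)\le M$, where $M>0$. At that time:*

(a) *if $|g|=M$, then $|g|'\ge\big((d+\frac12)|\zeta|^2-c\theta\big)M$;*

(b) *if $N_0=M$, then $N_0'\le\big((d+\frac38)|\zeta|^2+c\theta\big)M$.*

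*The constant $c$ does not depend on $\theta$. If the equations for $\zeta$, $v$ and $g$ hold with errors $O(\epsilon_1)$, $O(\epsilon_1M)$ and $O(\epsilon_1M)$, respectively, then both bounds hold up to an additional term $c_\theta\epsilon_1M$.*

**Proof.** Put $\hat v=v-gD\zeta$, so that $|\hat v_b|\le\gamma_b(|\zeta_b|+\theta)M$. If $|g|=M$, then
$$|g|'\ge2\sum_b(d_b-\gamma_b)|\zeta_b|^2M-c\theta M=\big(2(d-\gamma)|\zeta|^2-c\theta\big)M .$$
Since $d\ge1$ and $\gamma\le\frac14$, this proves (a).

In the equation for $\hat v$, the terms containing $g'$ cancel, leaving
$$\hat v_b'=\big(\alpha_b+d_b|\zeta|^2I+B_b\big)\hat v_b+\partial B_b[v]\,\zeta_b .$$
Let $b$ attain the maximum $N_0=M$, and put $\tau=|\zeta_b|/(|\zeta_b|+\theta)$. By (A.3) and (A.4),
$$\left(\log\frac{|\hat v_b|}{|\zeta_b|+\theta}\right)'\le(1-\tau)\Big(-a_b+(d_b+\tfrac18)|\zeta|^2\Big)+\tau\left(\tfrac14|\zeta|^2+\frac{|\partial B_b[v]|}{\gamma_bM}\right).$$
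The first bracket is at most $(d+\frac38)|\zeta|^2$. If $B_b\equiv0$, so is the second.

Otherwise $b$ is a pair. All pairs have $d_b=d+\frac14$ and $\gamma_b=\gamma+\frac14\ge\frac38$. By (A.4),
$$|\partial B_b[v]|\le\tfrac14(d_b+\gamma_b)|\zeta|^2M+c\theta M .$$
The second bracket is then at most $\frac23(d+1)|\zeta|^2+c\theta$. Since $\frac23(d+1)\le d+\frac38$ for $d\ge1$, this proves (b).

The stated errors change $g'$ and $\hat v'$ by $O(\epsilon_1M)$, and change $|\zeta_b|'$ by $O(\epsilon_1)$. The last assertion follows because $|\zeta_b|+\theta\ge\theta$. □

**Lemma A.5.** *Let $\Sigma$ be the set of points whose forward orbits under (A.3) stay in $R^{-1}\le|\zeta|\le R$. Fix $\theta$ sufficiently small. For all sufficiently small $g\ne0$, no two points $\zeta,\tilde\zeta\in\Sigma$ satisfy*
$$\|\tilde\zeta-\zeta-gD\zeta\|_{\zeta,1/8}\le|g| .$$

**Proof.** Suppose that two points do. Put $v=\tilde\zeta-\zeta=O(|g|)$ and $\zeta^a=\zeta+av$ for $0\le a\le1$. Since $\theta$ is fixed, for small $g$ we have $\|v-gD\zeta^a\|_{\zeta^a,1/4}\le|g|$ for every $a$.

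Let $\zeta^a(s)$ be the solution of (A.3) that starts at $\zeta^a$, and let $v^a(s)=\partial_a\zeta^a(s)$. Define $g^a(s)$ by
$$g^a(0)=g,\qquad(g^a)'=2\langle\zeta^a,v^a\rangle=\partial_a|\zeta^a|^2 .$$
As long as the whole curve stays in $1/(2R)\le|\zeta|\le2R$, Lemma A.4 applies with $\gamma=\frac14$ and $M=|g^a|$. For small $\theta$, it shows that the inequality $\|v^a-g^aD\zeta^a\|_{\zeta^a,1/4}\le|g^a|$ persists, and that
$$\operatorname{sign}(g)\,\partial_a|\zeta^a(s)|^2\ge c_1|g^a(s)|\ge c_1|g|e^{c_1s}.$$

In particular, $|\zeta^a(s)|$ is monotone in $a$. Its values at $a=0$ and $a=1$ lie in $[R^{-1},R]$, so the whole curve stays in this smaller annulus. The estimate therefore holds for all $s\ge0$. Integrating it in $a$ gives $R^2\ge c_1|g|e^{c_1s}$ for all $s$, which is impossible. □
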